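\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\A{{\sf A}}
\newcommand\E{{\sf E}}
\newcommand\F{{\sf F}}
\newcommand\T{{\sf T}}
\newcommand\W{{\sf W}}
\newcommand\X{{\sf X}}
\newcommand\Y{{\sf Y}}
\newcommand\one{{\mathbf 1}}
\newcommand\K{\mathcal K}
\newcommand\tK{\widetilde{\mathcal K}}
\newcommand\sA{\mathcal A}
\newcommand\sC{\mathcal C}
\newcommand\sD{\mathcal D}
\newcommand\uk{{\underline k}}
\newcommand\hI{\widehat I}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fu{\mathfrak u}
\newcommand\fp{\mathfrak p}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

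\begin{document}

\setcounter{tocdepth}{1}

\title[Exotic t-structures and loop algebras]{Exotic t-structures and classical loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cautis and Koppensteiner that categorical actions of quantum affine $\gl_n$ induce braid positive t-structures. When $q$ acts by an internal shift, the required exactness can be checked in the split Grothendieck ring at $q=1$, where it follows from factoring a matrix in the loop group. When $q$ acts by a cohomological shift, it follows from the commutation relations between the generators and one exact triangle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the Springer resolution of the nilpotent cone in a semisimple complex Lie algebra. The affine braid group acts on its derived category of coherent sheaves. Bezrukavnikov and Mirkovi\'c \cite{BM} used representation theory in positive characteristic to find ``exotic'' t-structures on this category, for which positive braids are right t-exact.

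In type A, Cautis and Koppensteiner \cite{CKo} obtained these t-structures from a general theorem about categorical actions of $U_q(L\gl_n)$. The same theorem produces t-structures on convolution varieties in the affine and Beilinson--Drinfeld Grassmannians. Our purpose is to simplify its proof. The theorem has two halves, \cite[Theorems 4.1 and 5.1]{CKo}, according to how $q$ acts. We prove both under the original hypotheses and conventions, as Theorems \ref{thm:sym} and \ref{thm:skew}.

\subsection{The symmetric side}

Here $q$ acts by an internal shift. One is given a t-structure on the highest weight category $\tK(\eta)$ for which certain functors $\A^{(\ell)}$ are t-exact. The task is to extend it to all weights so that the generators $\E_i,\F_i$ become t-exact. The difficulty is to show that \emph{every} composition of generators from $\eta$ to $\eta$ is t-exact. In \cite[Section 3]{CKo} this is done with a rewriting procedure for strings of divided powers, which takes five lemmas and several nested inductions.

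We avoid rewriting altogether. By the Krull--Schmidt property, a 1-morphism is t-exact as soon as its class in the split Grothendieck group is a linear combination of classes of t-exact ones. The coefficients may be negative or fractional, and one may set $q=1$. The question thus becomes one about the Lie algebra $\fsl_n(\C[t,t^{-1}])$, and a single identity (Lemma \ref{lem:gauss}) answers it. The same identity shows that finitely many compositions suffice to weakly generate each weight category, a point left implicit in \cite{CKo}.

\subsection{The skew side}

Here $q$ acts by a cohomological shift, and a braid positive t-structure has to be transported from the middle weights to all the others. The difficulty is to show that certain functors $\E_i\E_i^L$ are right t-exact. The proof in \cite[Section 5]{CKo} uses an explicit computation of the square of a Rickard complex, followed by a nilpotence argument with iterated cones. A rotation functor is then needed to handle the affine node.

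We observe instead that $\E_i\E_i^L$ is a direct summand of a composition of three right t-exact functors (equation \eqref{eq:square}). We also treat all nodes alike, so none of those three steps is needed.

\subsection{Earlier work}

The overall plan is that of \cite{CKo}. In particular we take from there the use of Polishchuk's theorem \cite{Po}, the induction on the number of nonzero entries of a weight, and the way braid positivity is deduced from the shape of the Rickard complexes and from relation \eqref{eq:slide}. Lemma \ref{lem:gauss} is a generating function form of Garland's identity \cite[Lemma 7.5]{Ga}, and the two consequences we draw from it are modelled on the theory of Weyl modules of Chari and Pressley \cite{CP}. We prove all three. Equation \eqref{eq:square} is a form of the square relation for webs \cite{CKM}, and the reduction of closed annular webs to essential circles (see \cite{QW}) is a decategorified relative of Proposition \ref{prop:words}(a).

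Dumanski and Krylov \cite{DK} recently constructed t-structures on the type A convolution varieties from noncommutative resolutions, and conjectured that they agree with those of \cite{CKo}. Their construction is geometric and does not concern general categorical actions.

\section{Preliminaries}

We work over $\C$ and fix integers $n>N\ge1$. For $f=\sum_a f_aq^a$ with nonnegative integer coefficients, $\bigoplus_f\X$ stands for $\bigoplus_a\X^{\oplus f_a}\la a\ra$. Quantum integers are written $[r]$. Statements of \cite{CKo} are numbered as in its arXiv version.

\subsection{Categorical actions}

A \emph{weight} is a sequence $\uk=(k_1,\dots,k_n)$ of nonnegative integers with sum $N$. Its entries are indexed cyclically by $\hI=\Z/n$, and $I=\{1,\dots,n-1\}$. Let $\varepsilon_i$ be the standard basis of $\Z^n$ and put $\alpha_i=\varepsilon_{i+1}-\varepsilon_i$ for $i\in\hI$, so that $\la\uk,\alpha_i\ra=k_{i+1}-k_i$.

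We consider $(L\gl_n,\theta)$ actions in the Kac--Moody presentation on a triangulated 2-category $\K$, as in \cite[Sections 2.1 and 2.5]{CKo}. The objects $\K(\uk)$ are triangulated categories with an internal shift $\{1\}$, and they vanish unless $\uk$ is a weight. The 1-morphisms (for example, Fourier--Mukai kernels) act by exact functors commuting with $\{1\}$. There are 1-morphisms $\E_i\one_\uk=\one_{\uk+\alpha_i}\E_i$ and $\F_i\one_\uk=\one_{\uk-\alpha_i}\F_i$ for $i\in\hI$. On the \emph{symmetric side} $\la1\ra=\{1\}$ and we write $\tK$ for $\K$. On the \emph{skew side} $\la1\ra=[1]\{-1\}$. We need the following parts of the definition, in which $\lambda=\la\uk,\alpha_i\ra$.
\begin{enumerate}
\item[(A1)] The categories of 1-morphisms are idempotent complete and have finite dimensional Hom spaces. Hence they are Krull--Schmidt.
\item[(A2)] The right and left adjoints of $\E_i\one_\uk$ are $\one_\uk\F_i\la\lambda+1\ra$ and $\one_\uk\F_i\la-\lambda-1\ra$.
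\item[(A3)] $\E_i\F_i\one_\uk\cong\F_i\E_i\one_\uk\oplus\bigoplus_{[\lambda]}\one_\uk$ if $\lambda\ge0$, and $\F_i\E_i\one_\uk\cong\E_i\F_i\one_\uk\oplus\bigoplus_{[-\lambda]}\one_\uk$ if $\lambda\le0$.
\item[(A4)] $\E_i\F_j\cong\F_j\E_i$ for distinct $i,j\in\hI$.
\end{enumerate}
Such an action has divided powers, with $\E_i^r\cong\bigoplus_{[r]!}\E_i^{(r)}$ and $\F_i^r\cong\bigoplus_{[r]!}\F_i^{(r)}$, and these satisfy the usual relations in rank at most two (see \cite{C2} and \cite[Section 4]{CKa}). We use $\E_i\E_j\cong\E_j\E_i$ for $\la\alpha_i,\alpha_j\ra=0$, together with
\begin{align}
\E_i^{(a-b)}\F_i^{(a)}\one_\uk&\cong\F_i^{(b)}\one_\uk &&\text{if }(k_i,k_{i+1})=(0,a),\label{eq:extreme}\\
\E_i^{(b-1)}\E_j\E_i&\cong\E_j\E_i^{(b)}\oplus\textstyle\bigoplus_{[b-1]}\E_i^{(b)}\E_j&&\text{if }\la\alpha_i,\alpha_j\ra=-1.\label{eq:serre}
\end{align}

\subsection{Braid group actions}\label{sec:braid}

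For $i\in\hI$ there is an equivalence $\T_i$ which interchanges $k_i$ and $k_{i+1}$ \cite{CKL,CKa}. We use the normalization called $\T_i'$ in \cite{CKo}. Thus $\T_i\one_\uk$ is the iterated cone of a Rickard complex whose term in degree $-j$, for $0\le j\le\min(k_i,k_{i+1})$, is
\begin{equation}\label{eq:rickard}
\E_i^{(k_i-j)}\F_i^{(k_{i+1}-j)}\one_\uk\la-j\ra,
\end{equation}
with the two factors in the opposite order when $k_i>k_{i+1}$.

If $k_i=k_{i+1}=1$ this gives an exact triangle
\begin{equation}\label{eq:triangle}
\one_\uk\to\E_i\F_i\one_\uk\la1\ra\to\T_i\one_\uk\la1\ra .
\end{equation}
If $k_{i+1}=0$ or $k_i=0$ then $\T_i\one_\uk$ is $\E_i^{(k_i)}\one_\uk$ or $\F_i^{(k_{i+1})}\one_\uk$ respectively, and $\T_i^2\one_\uk\cong\one_\uk$. In this case we call $\T_i\one_\uk$ a \emph{move}.

When $\la\alpha_i,\alpha_j\ra=0$, the equivalence $\T_i$ commutes with $\E_j$ and $\T_j$. The other standard relation we need is
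\begin{equation}\label{eq:slide}
\E_j\T_i\T_j\cong\T_i\T_j\E_i\qquad\text{if }\la\alpha_i,\alpha_j\ra=-1,
\end{equation}
see \cite{CKa} and \cite[Corollary 7.3]{C1}. A t-structure is \emph{braid positive} if $\T_i$ is right t-exact for all $i\in\hI$.

\subsection{t-structures}

As in \cite{CKo}, the shift $\{1\}$ is understood to be t-exact. We use three elementary facts without comment. The two halves of a t-structure are closed under extensions and direct summands. In an adjoint pair, the left adjoint is right t-exact if and only if the right adjoint is left t-exact. Two t-structures coincide if the halves of one are contained in those of the other.

A functor is \emph{conservative} if it kills no nonzero object. A family of objects $M$ \emph{weakly generates} a triangulated category if $Z=0$ whenever $\Hom(M[s],Z)=0$ for all these $M$ and all $s\in\Z$.

\begin{Theorem}[{\cite[Theorem 2.1.2]{Po}}]\label{thm:Po}
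Let $\Phi\colon\widehat\sC\to\widehat\sD$ be an exact, coproduct preserving functor between triangulated categories with small coproducts, and let $\Phi^L$ be a left adjoint. Let $\sC\subset\widehat\sC$ and $\sD\subset\widehat\sD$ be essentially small full triangulated subcategories such that $\sC=\Phi^{-1}(\sD)$, $\Phi^L(\sD)\subset\sC$ and $\Phi|_\sC$ is conservative. If $\Phi\Phi^L$ is right t-exact for a t-structure on $\sD$, then $(\Phi^{-1}(\sD^{\le0}),\Phi^{-1}(\sD^{\ge0}))$ is a t-structure on $\sC$.
\end{Theorem}

This is then the only t-structure on $\sC$ making $\Phi$ t-exact. We keep the standing assumption of \cite[Section 2.3]{CKo}: the conservative functors $\sC\to\sD$ along which t-structures are induced admit extensions $\widehat\sC\to\widehat\sD$ as above. We apply it to the same functors as there, namely to right adjoints of weakly generating 1-morphisms out of the highest weight category and to the $\E_i\one_\uk$ with $k_i>1$ and $k_{i+1}=0$ (and to $\iota$ in Corollary \ref{cor:both}).

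\subsection{Some terminology}

Put $\eta=(0,\dots,0,N)$ and $\mu=(0^{n-N},1^N)$. A weight is \emph{thin} if it is a permutation of $\mu$. Let $|\uk|$ be the number of nonzero entries of $\uk$. If $\uk$ is not thin then $|\uk|\le N-1\le n-2$, so $\uk$ has at least two zeros.

A \emph{word} is a possibly empty composition of $\E_i$'s and $\F_i$'s. By (A2) its adjoints are shifts of words. A \emph{splitting} is a 1-morphism $\E_i^{(b)}\one_\uk$ with $k_{i+1}=0$ and $b\le k_i$, or $\F_i^{(b)}\one_\uk$ with $k_i=0$ and $b\le k_{i+1}$. A \emph{planar forest} is a composition of splittings with $i\in I$ which ends at $\mu$. These are the 1-morphisms attached in \cite{CKo} to collections of planar trees.

A \emph{hop} is a splitting $\E_i\one_\uk$ with $k_i>0=k_{i+1}$, for any $i\in\hI$. It is conservative by (A3). If $k_i=1$ it is a move, and otherwise it increases $|\uk|$ by one. A \emph{comb} is a possibly empty composition of hops which ends at a thin weight.

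\begin{Lemma}\label{lem:comb}
Every weight is the source of a comb, and of a conservative word ending at $\mu$.
\end{Lemma}
\begin{proof}
If $\uk$ is not thin, it contains a cyclic segment $(a,1,\dots,1,0)$ with $a\ge2$ and possibly no ones. Hopping at each nonzero entry of this segment, from right to left, increases $|\uk|$. Repeating this gives a comb. From a thin weight one reaches $\mu$ by moves, and moves between thin weights are words.
\end{proof}

\section{Structure of words}

For $0\le\ell\le N$ consider the endomorphisms
$$\A^{(\ell)}=\F_0^{(\ell)}\F_1^{(\ell)}\cdots\F_{n-1}^{(\ell)}\one_\eta\qquad\text{and}\qquad\A^{(-\ell)}=\E_{n-1}^{(\ell)}\cdots\E_1^{(\ell)}\E_0^{(\ell)}\one_\eta$$
of $\K(\eta)$. The notation $\X\sqsubseteq\{\Y_s\}$ means that $\X$ is a direct summand of a finite direct sum of 1-morphisms $\Y_s\la d\ra$. This section proves the following statement, whose first part is \cite[Proposition 3.1]{CKo}.

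\begin{Proposition}\label{prop:words}\leavevmode
\begin{enumerate}
\item[(a)] Every word $\W$ from $\eta$ to $\eta$ satisfies $\W\sqsubseteq\{\A^{(\ell_1)}\cdots\A^{(\ell_r)}:r\ge1,\ |\ell_j|\le N\}$.
\item[(b)] For each weight $\uk$ there is a finite direct sum $\Phi_\uk$ of words from $\uk$ to $\eta$ such that every word $\X$ from $\uk$ to $\eta$ satisfies
$$\X\sqsubseteq\{\W\Phi_\uk:\W\text{ a word from $\eta$ to $\eta$}\}.$$
\end{enumerate}
\end{Proposition}

\subsection{Setting $q=1$}

Let $\sA$ be the complexified split Grothendieck group of all 1-morphisms of $\K$, modulo the relations $[\X\la1\ra]=[\X]$. It is an algebra under composition, with unit $\sum_\uk[\one_\uk]$.

\begin{Lemma}\label{lem:KS}
If $[\X]$ lies in the linear span of classes $[\Y_s]$ in $\sA$, then $\X\sqsubseteq\{\Y_s\}$.
\end{Lemma}
\begin{proof}
By (A1), the indecomposable 1-morphisms up to isomorphism and shift form a basis of $\sA$. An indecomposable summand of $\X$ has a nonzero coefficient in $[\X]$, hence in some $[\Y_s]$. So a shift of it is a summand of $\Y_s$.
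\end{proof}

Put $e_i=\sum_\uk[\E_i\one_\uk]$, $f_i=\sum_\uk[\F_i\one_\uk]$, $h_i=\sum_\uk\la\uk,\alpha_i\ra[\one_\uk]$ and $c_{ij}=\la\alpha_i,\alpha_j\ra$. The $h_i$ commute and sum to zero, and by (A3) and (A4)
$$[e_i,f_j]=\delta_{ij}h_i,\qquad[h_i,e_j]=c_{ij}e_j,\qquad[h_i,f_j]=-c_{ij}f_j.$$
The Serre relations follow. Indeed, for $j\ne i$ the element $f_j$ is killed by $\ad e_i$ and has weight $-c_{ij}$ under $\ad h_i$. Since $f_i$ is nilpotent, $\fsl_2$ theory gives $(\ad f_i)^{1-c_{ij}}f_j=0$. The same applies to the $e$'s.

These are the defining relations of the loop algebra $L=\fsl_n(R)$, where $R=\C[t,t^{-1}]$ \cite[Theorems 7.4 and 9.11]{K}. Writing $x_{ab}$ for the matrix units, we get a Lie algebra homomorphism $\rho\colon L\to\sA$ with
$$\rho(x_{i+1,i})=e_i,\quad\rho(x_{i,i+1})=f_i\quad(i\in I),\qquad\rho(t^{-1}x_{1n})=e_0,\quad\rho(tx_{n1})=f_0.$$
The $[\one_\uk]$ are the joint spectral projections of the $h_i$. Hence $\rho(rx_{ab})$ changes weights by $\varepsilon_a-\varepsilon_b$ for $r\in R$ and $a\neq b$, while diagonal matrices preserve weights.

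\subsection{The highest weight}

Write $L=\fu\oplus\fp$, where
$$\fu=\bigoplus_{a<n}Rx_{an},\qquad\fp=\{y\in L:y_{an}=0\text{ for all }a<n\}.$$
Both are subalgebras and $\fu$ is abelian. Put $v=[\one_\eta]$ and $p(r)=\rho(r(x_{nn}-x_{11}))v$ for $r\in R$. The $p(r)$ commute with each other. Let $B$ be the subalgebra of $v\sA v$ that they generate, with unit $v$. We have
\begin{equation}\label{eq:weights}
v\rho(\fu)=0,\qquad\rho(\fu)^{N+1}v=0,\qquad\rho(y)v=p(y_{nn})\quad\text{for }y\in\fp.
\end{equation}
The first two equations hold because weights have nonnegative entries. For the same reason $\rho(rx_{ab})v=0$ if $b<n$ and $a\ne b$. These elements $rx_{ab}$ and their commutators span $\{y\in\fp:y_{nn}=0\}$, which gives the third.

Let $U\subset\sA$ be the image of the enveloping algebra of $L$. Then $[\one_\uk]Uv$ is the span of the classes of words from $\eta$ to $\uk$. By \eqref{eq:weights} and the Poincar\'e--Birkhoff--Witt theorem,
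\begin{equation}\label{eq:PBW}
Uv=\sum_{d=0}^N\rho(\fu)^dB\qquad\text{and}\qquad vUv=B.
\end{equation}

Now let $u$ be a formal variable. The group $G$ of matrices in $SL_n(R[[u]])$ congruent to $1$ modulo $u$ equals $\exp(uL[[u]])$. By the Baker--Campbell--Hausdorff formula, $\rho(\exp y)=\exp\rho(y)$ defines a homomorphism $G\to\sA[[u]]^\times$. We extend $p$ to power series coefficientwise.

\begin{Lemma}\label{lem:gauss}
For $g\in G$ put $z=\sum_{a<n}g_{an}g_{nn}^{-1}x_{an}$. Then
$$\rho(g)v=\exp\rho(z)\cdot\exp p(\log g_{nn}),$$
where the second exponential is taken in $B[[u]]$.
\end{Lemma}
\begin{proof}
The last column of $\exp(-z)g=(1-z)g$ has entries $0,\dots,0,g_{nn}$. So the logarithm $y$ of this matrix lies in $u\fp[[u]]$, and $y_{nn}=\log g_{nn}$. Now apply $\rho$ to $g=\exp(z)\exp(y)$ and use \eqref{eq:weights}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:words}]
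(a) The matrix
$$g=(1+utx_{n1})(1+ux_{12})\cdots(1+ux_{n-1,n})$$
has $g_{nn}=1+u^nt$ and $\rho(g)=\exp(uf_0)\cdots\exp(uf_{n-1})$. A monomial $f_0^{\ell_0}\cdots f_{n-1}^{\ell_{n-1}}$ contributes to $v\rho(g)v$ only if its exponents are all equal and at most $N$. Lemma \ref{lem:gauss} therefore gives the upper sign in
\begin{equation}\label{eq:newton}
\sum_{\ell=0}^N[\A^{(\pm\ell)}]\,u^{n\ell}=\exp p\bigl(\log(1+u^nt^{\pm1})\bigr).
\end{equation}
For the lower sign, transpose $g$ and replace $t$ by $t^{-1}$. Taking logarithms expresses each $p(t^r)$ with $r\ne0$ as a polynomial in the $[\A^{(\ell)}]$, while $p(1)=Nv$. So these classes generate $B=vUv$, and (a) follows from Lemma \ref{lem:KS}.

(b) Fix $a<n$, $s\in\Z$ and a sign, and take
$$g=(1+ut^{-s\pm1}x_{na})(1+ut^sx_{an}).$$
Here $g_{nn}=1+u^2t^{\pm1}$ and $z=ut^s(1+u^2t^{\pm1})^{-1}x_{an}$. In Lemma \ref{lem:gauss}, compare the coefficients of $u^{2N+1}$ in weight $\eta+\varepsilon_a-\varepsilon_n$. On the left we get a left multiple of $\rho(t^sx_{an})^{N+1}v=0$. Using \eqref{eq:newton} on the right, we find
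$$\sum_{j=0}^N(-1)^j\rho(t^{s\pm j}x_{an})\,[\A^{(\pm(N-j))}]=0.$$
The last term is $(-1)^N\rho(t^{s\pm N}x_{an})v$. These two recursions show that $\rho(\fu)B=\rho(V)B$, where $V\subset\fu$ is the finite dimensional span of the $t^jx_{an}$ with $a<n$ and $0\le j<N$. As $\fu$ is abelian, $\rho(\fu)^dB=\rho(V)^dB$ for all $d$. Hence $Uv$ is a finitely generated right $B$-module by \eqref{eq:PBW}.

Choose finitely many words $\Y_j$ from $\eta$ to $\uk$ whose classes generate the $B$-module $[\one_\uk]Uv$. By Lemma \ref{lem:KS}, every word $\Y$ from $\eta$ to $\uk$ satisfies $\Y\sqsubseteq\{\Y_j\W\}$, with $\W$ running over words from $\eta$ to $\eta$. Taking right adjoints gives (b), with $\Phi_\uk$ the direct sum of the words adjoint up to shift to the $\Y_j$.
\end{proof}

\section{t-structures on the symmetric side}

Let $\tK$ carry an action with $\la1\ra=\{1\}$. Since this shift is t-exact, a 1-morphism $\X\sqsubseteq\{\Y_s\}$ is t-exact whenever all the $\Y_s$ are.

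\begin{Theorem}[{\cite[Theorem 4.1]{CKo}}]\label{thm:sym}
Assume that the images of all words from $\eta$ to $\mu$ together weakly generate $\tK(\mu)$. Fix a t-structure on $\tK(\eta)$ for which $\A^{(\ell)}$ is t-exact whenever $|\ell|\le N$. Then it has exactly one extension to $\bigoplus_\uk\tK(\uk)$ making $\E_i$ and $\F_i$ t-exact for every $i\in\hI$. This extension is braid positive.
\end{Theorem}
\begin{proof}
All words from $\eta$ to $\eta$ are t-exact by Proposition \ref{prop:words}(a). Choose $\Phi_\uk$ as in part (b), with $\Phi_\eta=\one_\eta$.

We first check that $\Phi_\uk$ is conservative. If $\Phi_\uk Z=0$, then by (b) every word from $\uk$ to $\eta$ kills $Z$. Let $\Y$ be a conservative word from $\uk$ to $\mu$ (Lemma \ref{lem:comb}). For any word $\X$ from $\eta$ to $\mu$ and any $M\in\tK(\eta)$ we have
$$\Hom(\X M,\Y Z)=\Hom(M,\X^R\Y Z)=0.$$
Weak generation gives $\Y Z=0$, so $Z=0$.

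The composition $\Phi_\uk\Phi_\uk^L$ is a direct sum of shifts of words from $\eta$ to $\eta$, so it is t-exact. By Theorem \ref{thm:Po} we can pull back the t-structure of $\tK(\eta)$ along $\Phi_\uk$. By (b), every word from $\uk$ to $\eta$ is then t-exact. In particular $\Phi_{\uk+\alpha_i}\E_i\one_\uk$ and $\Phi_{\uk-\alpha_i}\F_i\one_\uk$ are t-exact, which means that $\E_i\one_\uk$ and $\F_i\one_\uk$ are.

Any extension with t-exact generators makes each $\Phi_\uk$ t-exact, so it agrees with this one. Finally, $\T_i$ is the iterated cone of a complex in nonpositive degrees whose terms \eqref{eq:rickard} are t-exact. It is therefore right t-exact.
\end{proof}

\section{t-structures on the skew side}

Now let $\K$ carry an action with $\la1\ra=[1]\{-1\}$.

\begin{Theorem}[{\cite[Theorem 5.1]{CKo}}]\label{thm:skew}
Fix a braid positive t-structure on the direct sum of the thin weight categories. Then it extends to a t-structure on $\bigoplus_\uk\K(\uk)$ for which all planar forests are t-exact, and this extension is braid positive. On each $\K(\uk)$ it is determined by the t-exactness of any one planar forest $\K(\uk)\to\K(\mu)$.
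\end{Theorem}

We first define the two halves of the t-structure and study how splittings and braids act on them. Only afterwards do we show that they form a t-structure.

\subsection{Defining the subcategories}

For a comb $\psi$ from $\uk$ to a thin weight $\mu'$, set
$$\K(\uk)^{\le0}=\psi^{-1}\bigl(\K(\mu')^{\le0}\bigr),\qquad\K(\uk)^{\ge0}=\psi^{-1}\bigl(\K(\mu')^{\ge0}\bigr).$$

\begin{Lemma}\label{lem:independent}
These subcategories do not depend on $\psi$.
\end{Lemma}
\begin{proof}
Two different hops out of one weight involve disjoint pairs of entries. So each is still a hop after the other, and they commute. Given two combs $\psi,\psi'$ out of $\uk$, filling in a grid with such squares produces compositions of hops $\chi,\chi'$ with $\chi\psi\cong\chi'\psi'$. (Two equal hops are completed to a square by identities.) The factors of $\chi$ and $\chi'$ are moves between thin weights. Such a move and its inverse are right t-exact by hypothesis, so both are t-exact.
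\end{proof}

For thin weights the empty comb recovers the given t-structure. Call a 1-morphism $\X$ \emph{right exact} if it preserves the subcategories $\K^{\le0}$. Call it \emph{strict} if
$$Z\in\K^{\le0}\iff\X Z\in\K^{\le0}\qquad\text{and}\qquad Z\in\K^{\ge0}\iff\X Z\in\K^{\ge0}.$$
If $\Y$ is strict, then $\X$ is strict (respectively right exact) if and only if $\Y\X$ is. Hops are strict, because a hop followed by a comb is a comb.

In the next two proofs $J$ is the interval of positions $i+2,\dots,i+n-1$, the complement of $\{i,i+1\}$.

\begin{Lemma}\label{lem:strict}
All splittings are strict. In particular, all moves are strict.
\end{Lemma}
\begin{proof}
Consider $\E_i^{(b)}\one_\uk$ with $k_{i+1}=0$. We use induction on $b$, the cases $b\le1$ being known. Let $b\ge2$. Hops inside $J$ are strict and commute with $\E_i^{(b)}$, so we may change $\uk$ by such hops. They push units to the right along a finite interval, so we may assume that none is possible. Then the zeros in $J$ precede its nonzero entries. Since $k_i\ge2$ there is a zero in $J$, and hence $k_{i+2}=0$. As $\E_{i+1}\one_\uk=0$, relation \eqref{eq:serre} reads
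$$\E_{i+1}\E_i^{(b)}\one_\uk\cong\E_i^{(b-1)}\E_{i+1}\E_i\one_\uk.$$
The right side consists of two hops and a splitting which is strict by induction. On the left $\E_{i+1}$ is a hop. So $\E_i^{(b)}\one_\uk$ is strict.

If instead $(k_i,k_{i+1})=(0,a)$, then $\F_i^{(a)}\one_\uk$ is inverse to a strict move and so is strict. The case of $\F_i^{(b)}\one_\uk$ follows from \eqref{eq:extreme}.
\end{proof}

\subsection{Braid positivity}

\begin{Proposition}\label{prop:positive}
$\T_i\one_\uk$ is right exact for all $i\in\hI$ and all $\uk$.
\end{Proposition}
\begin{proof}
We use decreasing induction on $|\uk|$. For thin weights this is the hypothesis. Let $\uk$ be a weight which is not thin. By Lemma \ref{lem:strict} we may assume $k_i,k_{i+1}>0$, so that $J$ contains a zero. Moves inside $J$ are strict and commute with $\T_i$, so we may place the zeros of $J$ wherever we like in $J$.

If $J$ contains an entry $k_j\ge2$, place a zero directly after it. The resulting hop commutes with $\T_i$ and increases $|\uk|$, so the claim follows by induction.

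Otherwise $k_i\ge2$ or $k_{i+1}\ge2$. Arrange that $k_{i+2}=0$. By \eqref{eq:slide} and $\T_{i+1}^2\one_\uk\cong\one_\uk$ we have
\begin{align*}
(\E_{i+1})\,\T_i\one_\uk&\cong\T_i\T_{i+1}\,(\E_i\T_{i+1})\one_\uk,\\
(\E_i\T_{i+1})\,\T_i\one_\uk&\cong\T_{i+1}\T_i\,(\E_{i+1})\one_\uk.
\end{align*}
Every factor in parentheses is a hop or a move, and so is strict. Use the first line if $k_i\ge2$ and the second if $k_{i+1}\ge2$. The hop on the right then increases $|\uk|$, so the two braid generators applied after it are right exact by induction.
\end{proof}

\subsection{Existence of the t-structure}

\begin{Proposition}\label{prop:exists}
$(\K(\uk)^{\le0},\K(\uk)^{\ge0})$ is a t-structure for every $\uk$.
\end{Proposition}
\begin{proof}
We again use decreasing induction on $|\uk|$, starting from the thin weights. If $\uk$ is not thin then, since moves are strict equivalences, we may assume
$$(k_i,k_{i+1},k_{i+2})=(a+1,0,0)\qquad\text{with }a\ge1.$$
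Consider the following three hops, where only these entries are shown:
$$(a+1,0,0)\xrightarrow{\ \E_i\ }(a,1,0)\xrightarrow{\ \E_{i+1}\ }(a,0,1)\xrightarrow{\ \E_i\ }(a-1,1,1).$$
Let $\Phi$ be the first hop, $\uk'$ its target and $\sigma$ the composition of the other two. The last three weights carry t-structures by induction. As $\Phi$ is strict and conservative, Theorem \ref{thm:Po} reduces us to showing that $\Phi\Phi^L$ is right t-exact.

By (A2) we have $\Phi\Phi^L\cong\E_i\F_i\one_{\uk'}\la a\ra$ and $\sigma^L\cong\F_{i+1}\F_i\la a-1\ra$. By (A3), $\Phi\Phi^L$ is a direct summand of $\F_i\E_i\one_{\uk'}\la a\ra$, and $\F_{i+1}\E_{i+1}\one_{\uk'}\cong\one_{\uk'}$. Using (A4) twice,
\begin{equation}\label{eq:square}
\begin{split}
\F_i\E_i\one_{\uk'}\la a\ra&\cong(\F_{i+1}\E_{i+1})\,\F_i\E_i\,(\F_{i+1}\E_{i+1})\one_{\uk'}\la a\ra\\
&\cong\sigma^L\circ\E_{i+1}\F_{i+1}\la1\ra\circ\sigma.
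\end{split}
\end{equation}
Here $\sigma$ is t-exact, so $\sigma^L$ is right t-exact. The middle factor acts on the weight $(a-1,1,1)$. By \eqref{eq:triangle} it is an extension of $\T_{i+1}[1]\{-1\}$ by the identity, so it is right t-exact by Proposition \ref{prop:positive}. Hence $\Phi\Phi^L$ is right t-exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
Propositions \ref{prop:exists} and \ref{prop:positive} give a braid positive t-structure extending the given one. By Lemma \ref{lem:strict} it is the pullback of the t-structure on $\K(\mu)$ along any planar forest. So that forest is t-exact, and no other t-structure on its source has this property.
\end{proof}

\section{Combining the two sides}

For completeness we recall how the two theorems fit together in \cite[Section 6]{CKo}.

\begin{Corollary}\label{cor:both}
Equip $\tK$ with a t-structure from Theorem \ref{thm:sym}, and let $\K$ be an action on the skew side. Let $\iota\colon\K(\mu')\to\tK(\mu')$, for $\mu'$ thin, be conservative exact functors which commute with $\{1\}$ and with all $\T_i$. Assume they have left adjoints and that $\iota\iota^L$ is right t-exact. Then exactly one t-structure on $\bigoplus_\uk\K(\uk)$ makes $\iota$ and the planar forests t-exact, and it is braid positive.
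\end{Corollary}
\begin{proof}
Pull back along $\iota$ using Theorem \ref{thm:Po}. The result is braid positive since $\iota\T_i\cong\T_i\iota$, so Theorem \ref{thm:skew} applies.
\end{proof}

In the main example, $\tK(\uk)$ and $\K(\uk)$ are derived categories of coherent sheaves on convolution varieties in the Beilinson--Drinfeld and affine Grassmannians. The $\A^{(\ell)}$ are given by tensoring with vector bundles, and $\iota$ is the direct image under a closed embedding. These actions are constructed, and the hypotheses above are checked, in \cite[Sections 7 and 8]{CKo}. We have not changed that geometric part. With it, Theorem \ref{thm:sym} and Corollary \ref{cor:both} give the exotic t-structures of \cite[Theorems 8.5 and 8.6]{CKo}.

\begin{thebibliography}{CKM}

\bibitem[BM]{BM} R. Bezrukavnikov and I. Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. \textbf{178} (2013), 835--919.

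\bibitem[C1]{C1} S. Cautis, \emph{Clasp technology to knot homology via the affine Grassmannian}, Math. Ann. \textbf{363} (2015), 1053--1115.

\bibitem[C2]{C2} S. Cautis, \emph{Rigidity in higher representation theory}, arXiv:1409.0827.

\bibitem[CKa]{CKa} S. Cautis and J. Kamnitzer, \emph{Braiding via geometric Lie algebra actions}, Compos. Math. \textbf{148} (2012), 464--506.

\bibitem[CKL]{CKL} S. Cautis, J. Kamnitzer and A. Licata, \emph{Derived equivalences for cotangent bundles of Grassmannians via categorical $\fsl_2$ actions}, J. Reine Angew. Math. \textbf{675} (2013), 53--99.

\bibitem[CKM]{CKM} S. Cautis, J. Kamnitzer and S. Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. \textbf{360} (2014), 351--390.

\bibitem[CKo]{CKo} S. Cautis and C. Koppensteiner, \emph{Exotic t-structures and actions of quantum affine algebras}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1611.02777.

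\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223.

\bibitem[DK]{DK} I. Dumanski and V. Krylov, \emph{Noncommutative resolutions of affine Schubert varieties in type A and canonical bases}, arXiv:2606.15981.

\bibitem[Ga]{Ga} H. Garland, \emph{The arithmetic theory of loop algebras}, J. Algebra \textbf{53} (1978), 480--551.

\bibitem[K]{K} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Po]{Po} A. Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007), 109--134.

\bibitem[QW]{QW} H. Queffelec and P. Wedrich, \emph{Extremal weight projectors II}, arXiv:1803.09883.

\end{thebibliography}

\end{document}
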